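\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\nil}{\mathsf{n}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\GL}{GL}
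\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Syp}{Sp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp constant for Gowers norms of trace functions]{The sharp constant in the inverse theorem for Gowers norms of trace functions over $\Fp_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouvry, Kowalski and Michel proved that a trace function modulo $p$ of conductor $c$, with no polynomial phase of degree $<d$ among its components, satisfies $\|t\|_{U_d}^{2^d}\leq (5c)^{(d+1)2^d}p^{-1}$. For every $d\geq 3$ and every geometrically irreducible sheaf, we replace this bound by an asymptotic formula whose constant is at most $d+1$, whatever the rank and the conductor. Both the constant and the range of $d$ are optimal.
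\end{abstract}

\maketitle

\section{Introduction}

Trace functions of $\ell$-adic sheaves are expected to behave like random functions on $\Fp_p$, and the Gowers uniformity norms give a precise way of testing this. Fouvry, Kowalski and Michel~\cite{fkm} proved that polynomial phases are the only obstruction to uniformity: once those of degree $<d$ are removed, a trace function $t$ of conductor $c$ satisfies
\begin{equation}\label{eq-fkm}
\|t\|_{U_d}^{2^d}\leq (5c)^{(d+1)2^d}p^{-1}.
\end{equation}
The power of $p$ is the one found for a random function, but the constant is far larger. In this paper we determine the true constant. We begin with four cases which can be stated without sheaves.

\begin{theorem}\label{th-explicit}
For an odd prime $p$ and $x\in\Fp_p$, let
$$
\varphi_1(x)=\Bigl(\frac xp\Bigr),\quad
\varphi_2(x)=e\Bigl(\frac{\bar x}{p}\Bigr),\quad
\varphi_3(x)=\frac{S(x,1;p)}{\sqrt p},\quad
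\varphi_4(x)=\frac1{\sqrt p}\sum_{u\in\Fp_p}\Bigl(\frac{u(u-1)(u-x)}p\Bigr),
$$
where $\varphi_2(0)=0$ and $S$ is the Kloosterman sum. For $d\geq 3$ we have
$$
\|\varphi_i\|_{U_d}^{2^d}=C_ip^{-1}+O_d(p^{-3/2}),
$$
where
$$
C_1=\begin{cases}3&d=3,\\ d+1&d\geq4,\end{cases}\qquad
C_2=\begin{cases}d&d\text{ odd},\\ d+1&d\text{ even},\end{cases}\qquad
C_3=d,\qquad C_4=d+1.
$$
\end{theorem}

\begin{remark}
For independent random signs, the expectation of $\|\varphi\|_{U_d}^{2^d}$ is $dp^{-1}+O_d(p^{-2})$, the main term coming from the cubes with one vanishing side. So Kloosterman sums match the random model to leading order. The additional $p^{-1}$ in the other cases comes from the cubes centered at a point of symmetry of the function.
\end{remark}

We use the setting of~\cite{fkm}. We identify $\bar{\mathbf{Q}}_\ell$ with $\Cc$, and a \emph{sheaf} on the line is a middle-extension $\ell$-adic sheaf on $\Aa^1$ over a finite field of characteristic $p\neq\ell$, pointwise pure of weight $0$. Its conductor is the sum of its rank and of $\max(1,\swan_x)$ over its singularities $x\in\mathbf{P}^1$. We write $t_\sF$ for the trace function, and $U_d(\varphi)=\|\varphi\|_{U_d}^{2^d}$. A \emph{phase} of degree $j$ is a sheaf geometrically isomorphic to an Artin--Schreier sheaf $\sL_{\psi(P)}$, with $P$ a polynomial of degree $j$. It is \emph{linear} if $j\leq1$. We denote pullbacks by substitution, and put
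$$
\Delta_y\sF=\sF(x+y)\otimes\sF^\vee(x-y).
$$
Let $N(\sF)$ be the rank of the Fourier transform of $\Delta_y\sF$ for generic $y$; it is computed in~(\ref{eq-N}). Let $\sF^{(j)}$ be $\sF$ for even $j$, and the dual $\sF^\vee$ for odd $j$.

\begin{definition}
For $d\geq2$, a sheaf $\sF$ is \emph{$d$-symmetric} if there is a geometric isomorphism
$$
\sF(s-x)\simeq\sF^{(d-1)}\otimes\sL_{\psi(P)}
$$
for some $s\in\bar\Fp_p$ and some polynomial $P$ of degree $\leq d-2$.
\end{definition}

\begin{theorem}[Asymptotic formula for Gowers norms]\label{th-main}
For each $d\geq3$ there is a constant $\kappa=\kappa(d)$ with the following property. Let $\sF$ be a geometrically irreducible sheaf on $\Aa^1/\Fp_p$ of conductor $c$, which is not a phase of degree $\leq d-1$. If $p>(2c)^\kappa$, then
$$
\bigl|U_d(t_\sF)-C_d(\sF)p^{-1}\bigr|\leq(2c)^\kappa p^{-3/2},\qquad
C_d(\sF)=\begin{cases}d+1&\text{if $\sF$ is $d$-symmetric},\\ d&\text{otherwise},\end{cases}
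$$
except that the constant takes the following values in two degenerate cases:
\par
-- If $\sF$ is a phase of degree $j\in\{d,d+1\}$, then $C_d(\sF)=j-1$;
\par
-- If $d=3$ and $N(\sF)\leq2$, then $C_3(\sF)=N(\sF)+1$.
\end{theorem}

In all cases $C_d(\sF)\leq d+1$. This gives the following form of the structure theorem of~\cite{fkm}. We add a fully explicit bound, which is much easier to prove.

\begin{corollary}[Structure theorem with the optimal constant]\label{cor-main}
Let $d\geq2$. Let $\sF$ be an arithmetically semisimple sheaf on $\Aa^1/\Fp_p$ of rank $r$ and conductor $c$, with $n$ irreducible summands. Then $t_\sF=t_1+t_2$, where $t_2$ is a sum of at most $n$ functions $\alpha e(P(x)/p)$ with $|\alpha|=1$ and $\deg P\leq d-1$, and $t_1$ is a trace function such that
\begin{align}
U_d(t_1)&\leq n^{2^d}\Bigl(\frac{d+1}{p}+\frac{(2c)^{O_d(1)}}{p^{3/2}}\Bigr)\qquad\text{if }d\geq3,\label{eq-sharp}\\
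U_d(t_1)&\leq 4^dc^2r^{3\cdot2^{d-1}}p^{-1}.\label{eq-uniform}
\end{align}
\end{corollary}

The main term in~(\ref{eq-sharp}) is attained by $n\varphi_4$. For $d=2$ there is no bound for the constant that is independent of the irreducible sheaf (Example~\ref{ex-two}). For rank one and bounded conductor, (\ref{eq-uniform}) is non-trivial up to $d=\frac12\log_2p-O(1)$, whereas~(\ref{eq-fkm}) requires $d\ll\log\log p$.

The main step is to show that the two-parameter family of sums
$$
\sum_xt_\sF(x+y)\overline{t_\sF(x-y)}e(\xi x/p)
$$
has special linear or symplectic monodromy for every geometrically irreducible $\sF$ in large characteristic, other than phases of degree $\leq2$ (Theorem~\ref{th-mono}). For polynomial phases this goes back to Katz~\cite{katz-duke}, who computed the monodromy of many other Fourier transforms in~\cite[Ch.~7]{esde}. We follow him in combining local monodromy with Lie theory and with a theorem of Feit and Thompson. The link between fourth moments and monodromy is Larsen's alternative~\cite{katz-larsen}. It is often applied by computing a moment through a Sidon property, as in~\cite{ffk}; here the moment is the unknown. The behavior of these sums under the Weil representation is classical (see~\cite{ghs} for its use with $\ell$-adic sheaves, and~\cite{et} for the Fourier invariance of $U_3$). The uniformity of our error term comes from Sawin's quantitative sheaf theory~\cite{qst}.

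\subsection*{Notation}
From now on, the words \emph{irreducible}, \emph{constituent}, \emph{contains} and \emph{isomorphic} are meant geometrically. Tensor products of sheaves on the line are replaced by their middle extensions unless we call them naive. We write $\End(\sE)=\Cc\oplus\lie{sl}(\sE)$ for the sheaf $\sE\otimes\sE^\vee$. The symbol $\Ex$ denotes an average, and $x_+=\max(x,0)$.

We say that $p$ is \emph{large} if it exceeds a sufficiently large power of $2c$, with exponent depending only on $d$. This is assumed throughout, except in Proposition~\ref{pr-uniform} and in the proof of Corollary~\ref{cor-main}. All auxiliary sheaves have conductor polynomially bounded in $c$, so $p$ is large for them too.

\section{Preliminaries}

Let $k$ be a finite field with $q$ elements, of odd characteristic $p$, and let $\psi=e(\Tr_{k/\Fp_p}(\cdot)/p)$. With $\Delta_y\varphi(x)=\varphi(x+y)\overline{\varphi(x-y)}$, the Gowers norms are given by
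$$
U_1(\varphi)=|\Ex_x\varphi(x)|^2,\qquad U_{d+1}(\varphi)=\Ex_yU_d(\Delta_y\varphi).
$$
The function $\Delta_yt_\sF$ agrees with the trace function of $\Delta_y\sF$ outside the singularities. They agree everywhere if $2y$ is not a difference of two finite singularities of $\sF$.

The notation $o(1)$ refers to fixed sheaves, with $k$ running over the finite extensions of their field of definition. We use Deligne's results~\cite{weil2} in the following form. A lisse sheaf of weight $0$ on a dense open subset of an affine space has a geometric monodromy group with semisimple identity component. The average of its trace function is, up to $o(1)$, the trace of Frobenius on its geometric invariants. In particular, the upper limit of the modulus of this average is the dimension of the invariants.

Let $\sE_\infty$ be the representation of the inertia group at $\infty$ attached to $\sE$. Since $p$ is large, each irreducible constituent of $\sE_\infty$ is induced from a character of a tame extension~\cite[1.14]{gkm}. Wild inertia therefore acts by characters $\sL_{\psi(P_i)}$, for $1\leq i\leq\rank\sE$, where the \emph{exponents} $P_i$ are polynomials without constant term in a root of $x$. The slopes are their degrees in $x$, with $\deg0=0$. A representation is irreducible if and only if its exponents are distinct and conjugate under tame inertia. We write $\sE_\infty^{<1}$, $\sE_\infty^{>1}$, and so on, for the parts with the indicated slopes.

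The \emph{drop} at a finite point is the codimension of the inertia invariants. Let $\delta(\sE)$ be the sum of the drops and Swan conductors at all finite points. We recall the properties of the Fourier transform $\hat\sE$ of a sheaf containing no linear phase~\cite[\S2]{laumon}, \cite[7.3--7.5]{esde}. They hold over any perfect base field.
\par
(F1) The transform preserves irreducibility and the absence of linear phases, it is an involution up to $x\mapsto-x$, and
\begin{equation}\label{eq-rank}
\rank\hat\sE=\delta(\sE)+\sum_i(\deg P_i-1)_+.
\end{equation}
\par
(F2) The representation $\hat\sE_\infty^{>1}$ is the local Fourier transform of $\sE_\infty^{>1}$, a slope $\theta$ becoming $\theta/(\theta-1)$. The representation $\hat\sE_\infty^{\leq1}$ has one non-zero direct summand for each finite singularity of $\sE$. This summand is a twist of the local Fourier transform of the local monodromy modulo its invariants.
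\par
(F3) The local monodromy of $\hat\sE$ at $0$, modulo its invariants, is the local Fourier transform of $\sE_\infty^{<1}$. A piece of dimension $m$ and slope $\theta$ gives one of dimension $m(1-\theta)$ and slope $\theta/(1-\theta)$. The trivial representation gives the trivial one.
\par
Each of these local Fourier transforms is an exact equivalence of categories.

The first part of the next lemma is a variant of a result of~\cite[\S5]{fkm}.

\begin{lemma}\label{lm-trans}
Let $\sE$ be irreducible and let $0\leq j\leq d$.
\par
\emph{(1)} If $\sE(x+h)\simeq\sE\otimes\sL_{\psi(P)}$ with $h\neq0$ and $\deg P\leq j$, then $\sE$ is a phase of degree $\leq j+1$.
\par
\emph{(2)} If a sheaf $\sM$ contains no phase of degree $\leq j+1$, then $\Delta_y\sM$ contains a phase of degree $\leq j$ for at most $(\rank\sM)^2$ values of $y$. If $\sM$ is irreducible, this happens only for $y=0$.
\par
\emph{(3)} The sheaf $\lie{sl}(\sE)$ contains no phase, and $\Delta_y\sE$ is irreducible for all but finitely many $y$.
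\end{lemma}

\begin{proof}
(1) Choose $Q$ of degree $\leq j+1$ with $Q(x+h)-Q(x)=P$. Then $\sE'=\sE\otimes\sL_{\psi(-Q)}$ is invariant under translation by $h$. If it is not a linear phase, then $\hat\sE'\otimes\sL_{\psi(h\xi)}\simeq\hat\sE'\neq0$. Taking determinants gives $p\mid\rank\hat\sE'$, which is impossible for large $p$.

(2) For each pair of constituents $\sE_1,\sE_2$ of $\sM$, part (1) shows that $\sE_1(x+2y)$ is a twist of $\sE_2$ by a phase of degree $\leq j$ for at most one $y$.

(3) A phase $\sL$ with $\sE\otimes\sL\simeq\sE$ is trivial, again by taking determinants, so the first claim follows from Schur's lemma. The endomorphisms of $\Delta_y\sE$ are the morphisms from $\End(\sE)(x-y)$ to $\End(\sE)(x+y)$. The second claim then follows from (2) applied to $\lie{sl}(\sE)$.
\end{proof}

\begin{proposition}\label{pr-uniform}
Let $d\geq1$, and let $\sF$ be a sheaf on $\Aa^1/k$ of rank $r$ and conductor $c$ containing no phase of degree $\leq d-1$. Put $R=r^{2^{d-1}}$. If $p>4^dc^2R$, then $U_d(t_\sF)\leq4^dc^2R^3q^{-1}$.
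\end{proposition}

\begin{proof}
Put $a(\sF)=\delta(\sF)+\swan_\infty(\sF)$, so that $a(\sF)\leq2r(c-1)$. The ratio $a/\rank$ is subadditive under naive tensor products. Hence the naive product $\sG_y$ with trace function $\Delta_{y_1}\cdots\Delta_{y_{d-1}}t_\sF$ has rank $R$ and satisfies $a(\sG_y)\leq2^dR(c-1)$. If it has no trivial constituent, the Euler--Poincar\'e formula and the Riemann Hypothesis give $U_1(t_{\sG_y})\leq a(\sG_y)^2q^{-1}$.

We now apply Lemma~\ref{lm-trans}(2) to one variable at a time. The Fourier transforms in its proof have rank at most $2^dR(c-1)+dR<p$, so it is applicable. It shows that $\sG_y$ has a trivial constituent for a proportion at most $(d-1)R/q$ of the $y\in k^{d-1}$. For these $y$ we use the bound $U_1\leq R^2$. Thus $qU_d(t_\sF)\leq4^d(c-1)^2R^2+(d-1)R^3\leq4^dc^2R^3$.
\end{proof}

Finally, we list some standard facts on an irreducible algebraic group $\Gamma\subset\GL(V)$ with $p>2\dim V+1$. A $p$-element is an element whose order is a power of $p$.
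\par
(G1) If $\Gamma$ is finite, its $p$-elements form a normal abelian subgroup (Feit and Thompson~\cite{ft}).
\par
(G2) A $p$-element of $\Gamma$ preserves each simple ideal of the Lie algebra and acts on it by an inner automorphism. If $\Gamma^0$ is irreducible, every finite $p$-subgroup of $\Gamma$ lies in a maximal torus of $\Gm\Gamma^0$. Indeed it normalizes one, by the theorem of Borel and Serre, and $p$ does not divide the order of the Weyl group.
\par
(G3) If the image of $\Gamma$ in $\PGL(V)$ is generated by $p$-elements, it is connected (compare~\cite{katz-duke}). Indeed $V$ is then isotypic under $\Gamma^0$, the multiplicity is one by (G1), and (G2) applies. This holds for the monodromy group of an irreducible sheaf $\sE$ such that $\lie{sl}(\sE)$ is lisse on $\Aa^1$.
\par
(G4) If $\Gamma^0$ is semisimple and irreducible, and $\Gamma$ contains a pseudo-reflection of determinant $\neq-1$, then $\Gamma^0$ is $\SL(V)$ or $\Syp(V)$ (Kazhdan--Margulis, Gabber, Beukers--Heckman; see~\cite[Th.~1.4]{esde}). This applies if the Lie algebra contains a nilpotent element of rank one.

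\section{Further examples}

Let $\sE$ have rank $r$ and exponents $P_i$. The exponents $Q_{ij}$ of $\Delta_y\sE$ are obtained by keeping the positive powers of $x$ in $P_i(x+y)-P_j(x-y)$. Expanding in powers of $y$, we find for generic $y$ that
\begin{equation}\label{eq-deg}
\deg Q_{ij}=\max(\deg(P_i-P_j),\deg P_i-1).
\end{equation}
By~(\ref{eq-rank}),
\begin{equation}\label{eq-N}
N(\sE)=2r\delta(\sE)+\sum_{i,j}(\deg Q_{ij}-1)_+.
\end{equation}

\begin{example}[Phases of low degree]\label{ex-phase}
The $d$-fold centered difference of a polynomial of degree $d$ has the form $ay_1\cdots y_d$ with $a\neq0$. For degree $d+1$ it has the form $ay_1\cdots y_d(x+b)$. So a phase of degree $j\in\{d,d+1\}$ has $U_d=1-(1-q^{-1})^{j-1}$, in agreement with Theorem~\ref{th-main}.
\end{example}

\begin{example}[The case $d=2$]\label{ex-two}
Let $\sF$ be the Fourier transform of the $m$-th symmetric power of the Kloosterman sheaf. It is irreducible, and $pU_2(t_\sF)$ is the fourth moment of the trace function of that symmetric power. By Katz's Sato--Tate law~\cite{gkm}, this tends to $m+1$ as $p\to\infty$.
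\end{example}

\section{Refined structural results}

Let $\sE$ be irreducible and not a phase of degree $\leq2$, with trace function $t$. Its \emph{ambiguity function} is
$$
A(y,\xi)=-q^{-1/2}\sum_{x\in k}t(x+y)\overline{t(x-y)}\psi(\xi x).
$$
Lemma~\ref{lm-trans} and the Riemann Hypothesis give
\begin{equation}\label{eq-peak}
A(0,0)=-\sqrt q+O(1),\qquad A(y,\xi)=O(1)\quad\text{for }(y,\xi)\neq(0,0).
\end{equation}
On a dense open subset of the plane, $A$ is the trace function of a lisse sheaf $\sA$ of weight $0$ and rank $N=N(\sE)\geq1$. Let $G\subset\GL(V)$ be its geometric monodromy group and $\lie g$ the Lie algebra of $G$. The restriction of $\sA$ to the generic line $y=\text{constant}$ is the Fourier transform of $\Delta_y\sE$. The geometric monodromy group of this line is thus an irreducible normal subgroup of $G$. In particular, it contains $G^0$ whenever $\lie g$ is simple.

\begin{theorem}[Monodromy of the ambiguity function]\label{th-mono}
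Assume that $p$ is large and $N\geq2$. Then $G^0=\Syp(V)$ if $\sE$ is $3$-symmetric, and $G^0=\SL(V)$ otherwise.
\end{theorem}

We postpone the proof to Section~\ref{sec-proof}, and first derive the results of the introduction.

\begin{lemma}\label{lm-descent}
Let $d\geq4$, and let $\sF$ be irreducible and not a phase of degree $\leq d+1$. For all but finitely many $y\in\bar k$, we have $N(\Delta_y\sF)\geq3$, and $\Delta_y\sF$ is $(d-1)$-symmetric if and only if $\sF$ is $d$-symmetric.
\end{lemma}

\begin{proof}
The inequality follows from~(\ref{eq-N}) if $\sF$ has a finite singularity or is a phase. Otherwise $\sF$ is lisse on $\Aa^1$ of rank $\geq2$, and $\sum(\theta-1)_+\geq1$ over the slopes $\theta$ of $\lie{sl}(\sF)$, by~(\ref{eq-rank}). The corresponding sum for $\Delta_0\Delta_0\sF=\End(\sF)^{\otimes2}$ is at least $3$, since this sheaf contains three copies of $\lie{sl}(\sF)$. The degrees of the exponents of $\Delta_{y'}\Delta_y\sF$ for generic $(y,y')$ are at least their degrees at $(0,0)$, so the inequality holds here too.

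If $\sF$ is $d$-symmetric, then every $\Delta_y\sF$ is $(d-1)$-symmetric with the same $s$. Conversely, suppose that $\Delta_y\sF$ is $(d-1)$-symmetric, with parameter $s_y$, for all $y$ in an infinite set $Y$. Fix $y_0\in Y\setminus\{0\}$ with $\Delta_{y_0}\sF$ irreducible. For all but finitely many $y\in Y$, the sheaf $\Delta_y\Delta_{y_0}\sF$ is irreducible and is not a phase of degree $\leq d-1$. It is $(d-2)$-symmetric with both parameters $s_y$ and $s_{y_0}$, so $s_y=s_{y_0}$ by Lemma~\ref{lm-trans}(1). Put $\sM=\sF(s_{y_0}-x)\otimes\sF^{(d)}$. Then $\Delta_y\sM$ contains a phase of degree $\leq d-3$ for infinitely many $y$. By Lemma~\ref{lm-trans}(2), $\sM$ contains a phase of degree $\leq d-2$, which means that $\sF$ is $d$-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We prove by induction on $d$ that
\begin{equation}\label{eq-goal}
|qU_d(t_\sF)-C_d(\sF)|\leq(2c)^{\kappa(d)}q^{-1/2}
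\end{equation}
for sheaves over any finite field of large characteristic.

It suffices to prove that $qU_d(t_\sF)=C_d(\sF)+o(1)$. Indeed, $q^{d+1}U_d(t_\sF)$ is the sum over $k^{d+1}$ of the trace function of a tensor product of $2^d$ linear pullbacks of $\sF$ and $\sF^\vee$. In the sense of~\cite{qst}, these two sheaves have complexity $O(c^2)$, by the Euler--Poincar\'e formula. Complexity is bounded linearly under linear pullbacks and bilinearly under tensor products, uniformly in $p$, and it bounds the sum of the Betti numbers~\cite[Th.~1.1]{qst}. Over the extension of degree $m$, our sum is therefore $\sum_j\pm\alpha_j^m$, with $(2c)^{O_d(1)}$ terms. By~\cite{weil2}, each $|\alpha_j|$ is an integral power of $\sqrt q$. If this sum is $(C_d(\sF)+o(1))q^{dm}$, then the terms with $|\alpha_j|\geq q^d$ add up to exactly $C_d(\sF)q^{dm}$ for all $m$. Taking $m=1$ gives~(\ref{eq-goal}).

For $d=3$, the Fourier expression of $U_2$ and~(\ref{eq-peak}) give
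\begin{equation}\label{eq-u3}
qU_3(t_\sF)=q^{-2}\sum_{y,\xi}|A(y,\xi)|^4=1+\Ex|t_\sA|^4+o(1).
\end{equation}
By Theorem~\ref{th-mono}, $V\otimes V^\vee$ is a sum of irreducible representations of distinct dimensions, so $\Ex|t_\sA|^4$ tends to their number. This number is $N$ if $N\leq2$. For $N\geq3$ it is $3$ in the symmetric case and $2$ otherwise, as required.

Let $d\geq4$. By Example~\ref{ex-phase}, we may assume that $\sF$ is not a phase of degree $\leq d+1$. We have
$$
qU_d(t_\sF)=\sum_{y\in k}U_{d-1}(\Delta_yt_\sF).
$$
For $y$ outside a fixed finite set, Lemmas~\ref{lm-trans} and~\ref{lm-descent} and the induction hypothesis show that the summand is $(C_d(\sF)-1)q^{-1}+O(q^{-3/2})$, uniformly in $y$. Each remaining $y\neq0$ contributes $o(1)$, by Lemma~\ref{lm-trans}(2) and Proposition~\ref{pr-uniform}. Finally, $\Delta_0t_\sF=1+t_{\lie{sl}(\sF)}$ outside the singularities. So $y=0$ contributes $1+o(1)$, by the same proposition and the triangle inequality.
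\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
An arithmetically irreducible summand is either geometrically irreducible or has trace function zero, since in the second case Frobenius permutes its isotypic components without fixed point. Let $t_2$ come from the summands which are phases of degree $\leq d-1$, and $t_1$ from the other geometrically irreducible ones. For large $p$, (\ref{eq-sharp}) follows from Theorem~\ref{th-main} and the triangle inequality. For $p>4^dc^2r^{2^{d-1}}$, (\ref{eq-uniform}) is Proposition~\ref{pr-uniform}. For the remaining $p$, both follow from $|t_1|\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-explicit}]
Up to sign, the $\varphi_i$ are trace functions of irreducible sheaves of bounded conductor~\cite{fkm}. By~(\ref{eq-N}), they have $N=2,4,4,8$ respectively. For the first three, a symmetry must fix the singularity $0$, so $s=0$. The first sheaf is even and self-dual. The second is carried by $x\mapsto-x$ to its dual, which is not a twist of it by a phase. The third is self-dual with exponents $\pm2\sqrt x$, and no twist by a phase turns these into $\pm2\sqrt{-x}$. The fourth is self-dual and invariant under $x\mapsto1-x$. We conclude by Theorem~\ref{th-main}.
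\end{proof}

\section{Proof of the monodromy theorem}\label{sec-proof}

The idea is to find, along a line where $\sA$ is ramified, two commuting subgroups of $G$ which act on complementary parts of $V$. This nearly forces $G^0$ to be a classical group. Identities between twisted forms of the Gowers sum then show which classical group occurs.

Replacing $\sE$ by $\sE\otimes\sL_{\psi(bx^2)}$ replaces $A(y,\xi)$ by $A(y,\xi+4by)$. Replacing $\sE$ by $\hat\sE$ replaces it by $A(-\xi/2,2y)$. By the Chebotarev theorem, neither operation changes $(G,V)$. In particular we can always arrange that $\sE$ has a slope $<2$. If it has a slope $\leq2$ we twist it, and otherwise we pass to $\hat\sE$.

\subsection{The line $\xi=0$}
Let $K$ be the perfect closure of $\bar k(y)$, and let $\sG=\Delta_y\sE$ on $\Aa^1/K$. The proof of Lemma~\ref{lm-trans} applies over $\bar K$, so $\sG$ is irreducible and is not a linear phase. The generic fiber of $\hat\sG$ is $V$.

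Let $I\subset D\subset G$ be the Zariski closures of the inertia and decomposition groups at $\xi=0$. By Grothendieck's monodromy theorem, $I=I^f\times\exp(\Cc\nil)$ with $I^f$ finite and $\nil$ nilpotent. Let $I^w\subset I^f$ be the wild inertia, and put $\Phi=V/V^I$. Representations of $D/I$ are representations of the Galois group of $K$, and we view them as sheaves in the variable $y$. The operator $\nil$ induces an isomorphism
\begin{equation}\label{eq-nil}
\Phi^I\simeq V^I\cap\nil V.
\end{equation}
We put $\sB=\hat\sE$, and we let $\sV$ be the Fourier transform of $\lie{sl}(\sB)$, evaluated at $-2y$.

\begin{lemma}\label{lm-line}
\emph{(1)} The sheaves $\Phi^I$ and $\End_I(\Phi)$ are direct sums of linear phases. The rank of $\Phi^I$ is the dimension of the commutant of $\sE_\infty^{\leq1}$.
\par
\emph{(2)} If $\sE$ has a slope $\leq1$, then $\nil\neq0$. If it has a slope in $(1,2)$, then $I^w\neq1$.
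\par
\emph{(3)} The semisimplification of $V^I$ is the sum of $\sV$ and of linear phases. The latter are absent if $\sB$ is lisse on $\Aa^1$.
\end{lemma}

\begin{proof}
For a sheaf $\sM$ over $\bar k$, write $\sM_\infty^{\leq1}=\bigoplus_b\sL_{\psi(bx)}\otimes M_b$, where $M_b$ has slopes $<1$. Over $K((1/x))$, translation by $\pm y$ does not change $M_b$. This is because $1\pm y/x$ has roots of all orders prime to $p$, and $P(x\pm y)-P(x)$ vanishes at infinity when $\deg P<1$. By~(\ref{eq-deg}), the slopes $>1$ contribute no invariants to $\Delta_y\sM$. So the invariants of $\Delta_y\sM$ under the inertia group $I_\infty$ at infinity are
$$
\bigoplus_b\sL_{\psi(2by)}\otimes\End_{I_\infty}(M_b),
$$
with constant second factors. By (F3) over $K$, this is $\Phi^I$ when $\sM=\sE$. When $\sM=\End(\sE)$, it has $\End_{I_\infty}(\sG_\infty^{<1})=\End_I(\Phi)$ as a direct summand. This proves (1).

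Part (2) follows from (1), (\ref{eq-nil}), (\ref{eq-deg}) and (F3). For (3), $V^I$ is the stalk of $\hat\sG$ at $0$. It is therefore the generic fiber of a constructible sheaf with trace function
$$
A(y,0)=-q^{-1/2}\sum_x|t_\sB(x)|^2\psi(-2xy).
$$
The naive product $\sB\otimes\sB^\vee$ differs from $\Cc\oplus\lie{sl}(\sB)$ by a punctual sheaf supported on the singularities of $\sB$. We conclude by the Chebotarev theorem.
\end{proof}

\begin{lemma}\label{lm-prim}
The group $G$ is primitive. In particular $V$ is an isotypic $\lie g$-module.
\end{lemma}

\begin{proof}
Among $\sE$ and the Fourier transforms of its twists by phases $\sL_{\psi(bx^2)}$, choose a sheaf of minimal rank $r$ and rename it $\sE$. By completing a square, one sees that the Fourier transform of any such twist of the new $\sE$ belongs to the same family, up to a dilation and a twist by a phase. Hence, with $\delta=\delta(\sE)$,
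\begin{equation}\label{eq-minimal}
\delta+\sum_j(\deg(P_j-bx^2)-1)_+\geq r\qquad\text{for all }b.
\end{equation}

By (F3), the sum of the drops of $\hat\sG$ is
$$
\Delta=\sum_{\xi\in\bar K}\sum_{i,j}(1-\deg(Q_{ij}+\xi x))_+.
$$
We claim that $\Delta\leq N/2$. Only the indices $i$ with $\deg P_i\leq2$ contribute; let $r'$ be their number. Fix one of them, let $b$ be the coefficient of $x^2$ in $P_i$, and put $\theta_j=\deg(P_j-bx^2)$. A pair $(i,j)$ contributes for at most one $\xi$, and only if $\deg(P_i-P_j)\leq1$, which forces $\theta_j<2$. If moreover $\theta_j>1$, the monomial $x^{\theta_j-1}$ occurs in $Q_{ij}$. By~(\ref{eq-minimal}), the index $i$ therefore contributes at most
$$
\sum_{\theta_j<2}(1-(\theta_j-1)_+)\leq\delta+\sum_j(\deg P_j-2)_+=:\delta'.
$$
So $\Delta\leq r'\delta'$, while (\ref{eq-deg}) and~(\ref{eq-N}) give $N\geq2r'\delta'$. This proves the claim.

Suppose that $V$ is a direct sum of $m\geq2$ subspaces permuted by $G$. They define a connected covering of the $\xi$-line over $\bar K$, which is tame since $m<p$. Let $o(\xi)$ be the number of orbits of inertia at $\xi$ on these subspaces. The drop at $\xi$ is at least $(m-o(\xi))N/m$, and the Hurwitz formula gives $\sum_{\xi\in\bar K}(m-o(\xi))\geq m-1$. Hence $\Delta\geq N(m-1)/m$, and equality must hold throughout. Thus $m=2$, the sheaf $\hat\sG$ has a single finite singularity, and inertia acts there through a group of order $2$. But $r'>0$, so Lemma~\ref{lm-line}(2), applied to a twist of $\sE$, gives a finite singularity with infinite or wild inertia. This is a contradiction.
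\end{proof}

The next lemma will rule out tensor decompositions.

\begin{lemma}\label{lm-translates}
If $\sB$ is irreducible of rank $r\geq2$ and $\lie{sl}(\sB)\simeq\bigoplus_{i=1}^m\sM(x+a_i)$, then $m=1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the monodromy group of $\sB$. Suppose first that $a_1\neq a_2$ and that the set $Z$ of finite singularities of $\sM$ is not empty. Since $|Z|^2<p$, the set $Z-Z$ is not stable under a non-zero translation. So there are $z_1\in Z-a_1$ and $z_2\in Z-a_2$ with $z_1-z_2\notin Z-Z$, and each summand is unramified at $z_1$ or at $z_2$. Thus $\End(\sB)$ is the sum of the commutants of two non-scalar normal subgroups of $\Gamma$. By Clifford theory, each commutant has dimension $\leq r^2/2$. Since both contain the identity, this is impossible.

If $a_1\neq a_2$ and $Z$ is empty, the projective image of $\Gamma$ is a product of connected simple groups, by (G3). Their Lie algebras are pairwise non-isomorphic irreducible subsheaves of $\lie{sl}(\sB)$, and translations act freely on the isomorphism classes of such sheaves by Lemma~\ref{lm-trans}. Fix one of them, $\lie a$. We repeat the argument, with $Z$ now the set of $z$ such that $\lie a(x-z)$ is a simple ideal of the Lie algebra of the monodromy group of $\sM$.

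There remains the case where all $a_i$ are equal. The character $\chi$ of $\Gamma$ then satisfies $\chi\chi^\vee=1+m\chi'$ for some character $\chi'$. If $\Gamma^0$ is irreducible, the Cartan component of $\End(\sB)$ has multiplicity one, so $m=1$. Otherwise $\chi$ vanishes on some connected component of $\Gamma$. Indeed, if there are several $\Gamma^0$-isotypic components, some element fixes none of them. If there is only one, we apply Burnside's theorem on zeros of characters to the projective representation of $\Gamma/\Gamma^0$ on the multiplicity space. Every component contains an element of finite order, so $-1/m$ is an algebraic integer, and $m=1$.
\end{proof}

Fix a maximal reductive subgroup $L$ of $D$. Restricting a representation of $D$ to $L$ amounts to semisimplifying it.

\begin{corollary}\label{cor-factor}
Assume that $\rank\sB\geq2$. Let $E\subset V^I$ be an $L$-submodule containing $\sV$. Let $S\subset\End(E)$ be a unital $L$-stable subalgebra, isomorphic to the algebra of $m\times m$ matrices, which is a sum of linear phases as an $L$-module. Then $m=1$.
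\end{corollary}

\begin{proof}
The group $L$ acts on $S$ through a $p$-subgroup of $\PGL_m$, which is diagonalizable since $p>m$. Using matrix units, we get $E\simeq E'\otimes\bigoplus_{i=1}^m\sL_{\psi(b_iy)}$. After discarding linear phases and inverting the Fourier transform, we can apply Lemma~\ref{lm-translates}.
\end{proof}

\subsection{Two lemmas on linear groups}
In this subsection $G\subset\GL(V)$ is any algebraic group with semisimple Lie algebra $\lie g$, and $p>2\dim V+1$.

\begin{lemma}\label{lm-sym}
If $\Sym^2V$ is irreducible and $G$ contains a non-scalar $p$-element, then $G^0$ is $\SL(V)$ or $\Syp(V)$.
\end{lemma}

\begin{proof}
The hypothesis makes $V$ irreducible and primitive, so $G$ is infinite by (G1). Write $V=V_\lambda\otimes M$, with $V_\lambda$ an irreducible $\lie g$-module. The subspace $V_{2\lambda}\otimes\Sym^2M$ of $\Sym^2V$ is $G$-stable, so $\dim M=1$ and $\Sym^2V=V_{2\lambda}$. By Kostant's theorem, the orbit of the highest weight line is cut out by quadrics, so it is all of $\mathbf{P}(V)$. The only connected semisimple groups transitive on $\mathbf{P}(V)$ are $\SL(V)$ and $\Syp(V)$.
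\end{proof}

\begin{lemma}\label{lm-group}
Assume that $G$ is irreducible and primitive. Let $\lie h\subset\lie g$ be a non-zero semisimple subalgebra, and let $C$ be the group of elements of $G$ which commute with $\lie h$ and act trivially on $\lie hV$. Assume that $C$ contains an element $\gamma$ of order $p$.
\par
\emph{(1)} The algebra $\lie h$ lies in a simple ideal $\lie g_1$ of $\lie g$. Writing $V=V_1\otimes V_2$, with $V_1$ an irreducible $\lie g_1$-module, the group $C$ commutes with $\End(V_2)$.
\par
\emph{(2)} If $\dim V_2=1$, then either $\lie g$ is $\lie{sl}(V)$, $\lie{sp}(V)$ or $\lie{so}(V)$, or we are in the following \emph{exceptional case}:
\par
-- We have $\lie h\simeq\lie{sl}_2$ and $V=(\Cc^2\otimes M)\oplus V'$, with $\dim M\geq2$ and $\lie hV'=0$;
\par
-- Exactly one simple ideal $\lie m$ of the centralizer of $\lie h$ in $\lie g$ acts non-trivially on $M$; it acts irreducibly on $M$ and non-trivially on $V'$, and it commutes with $C$;
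\par
-- Every non-trivial abelian $p$-subgroup of $C$ acts on $V'$ by two mutually inverse non-trivial characters.
\end{lemma}

\begin{proof}
(1) Let $\lie g_1$ be a simple ideal to which $\lie h$ projects non-trivially. By (G2), $\gamma=\gamma_1\otimes\gamma_2$. The algebra $\lie h$ acts non-trivially on some eigenspace of $\gamma_1$, hence on its tensor product with each eigenspace of $\gamma_2$. As $\gamma$ is trivial on $\lie hV$, the element $\gamma_2$ is scalar. If $\lie h$ projected non-trivially to a second ideal, then $\gamma$ would be scalar, hence trivial. So $\lie h\subset\lie g_1$. Any element of $C$ now normalizes $\lie g_1$, so it has the form $g_1\otimes g_2$. It is trivial on $\lie hV_1\otimes V_2$, so $g_2$ is scalar.

(2) Choose a maximal torus of $\Gm G^0$ containing $\gamma$. Let $\lie k$ be the ideal of the centralizer $\lie g^\gamma$ formed by the elements which kill $(\gamma-1)V$. It contains $\lie h$ and is not $\lie g$. So there are a root $\alpha$ of $\lie k$ and a root $\beta$ outside $\lie k$ which are not orthogonal. Since $\lie k$ is an ideal of $\lie g^\gamma$, we have $\beta(\gamma)\neq1$.

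Let $R_2$ be the system of all roots in the plane of $\alpha$ and $\beta$, and consider a non-trivial constituent of $V$ for the corresponding subalgebra of rank $2$. Its weights lie on fewer than $p$ consecutive lines parallel to $\alpha$, on which $\gamma$ takes distinct values. Hence all its weights not orthogonal to $\alpha$ lie on a single line parallel to $\alpha$. The weight diagrams in rank $2$ leave three possibilities: type $A_2$ and dimension $3$; type $B_2$, with $\alpha$ long, and dimension $4$; type $B_2$, with $\alpha$ short, and dimension $5$.

In the third case, long root vectors have square zero and all weights pair evenly with short coroots. So $V$ is the standard module of an odd orthogonal algebra. In the first two cases, all root vectors of $R_2$ have square zero. Then either $V$ is minuscule, or $R_2$ consists of long roots in type $B_n$ or $F_4$. Apart from the standard modules of classical algebras, we are left with the following list, in which $\alpha$ is long.

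(a) The modules of dimension $26$, $27$, $56$ of $F_4$, $E_6$, $E_7$. The centralizer of $\lie{sl}_2(\alpha)$ is simple of corank one, and acts non-trivially on $\lie{sl}_2(\alpha)V$. So $\gamma$ commutes with both algebras. Their roots span a sublattice of index $2$ in the root lattice, so $\gamma$ is scalar, a contradiction.

(b) The module $\Lambda^j\Cc^n$ of $\lie{sl}_n$, with $n\geq5$ and $2\leq j\leq n-2$. Put $\lie m=\lie{sl}_{n-2}$. Then
$$
V=(\Cc^2\otimes\Lambda^{j-1}\Cc^{n-2})\oplus\Lambda^{j-2}\Cc^{n-2}\oplus\Lambda^j\Cc^{n-2}.
$$
A $p$-element which commutes with $\lie{sl}_2(\alpha)$ and is trivial on the first summand acts on the other two by mutually inverse scalars.

(c) A spin or half-spin module of $\lie{so}_n$, with $n=7$ or $n\geq9$. Put $\lie m=\lie{so}_{n-4}$. Under $\lie{sl}_2(\alpha)\oplus\lie{sl}_2\oplus\lie m$ we have $V=(\Cc^2\otimes1\otimes M)\oplus(1\otimes\Cc^2\otimes M')$, where $M$ and $M'$ are spin or half-spin modules. A $p$-element as in (b) lies in the second $\SL_2$.

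In (b) and (c) it follows that $\lie h=\lie k=\lie{sl}_2(\alpha)$. The group $C$ normalizes $\lie m$ and is trivial on the faithful $\lie m$-module $\lie hV$, so it commutes with $\lie m$.
\end{proof}

\subsection{Twisted Gowers sums}
We return to $\sE$ and its group $G$. Let $k'$ be the quadratic extension of $k$. Put $k^+=k$ and $k^-=\{z\in k':z^q=-z\}$, and let a prime denote a function computed over $k'$. For $u,v,z_1\in k$ and $z\in k^\pm$, define
\begin{gather*}
T^+(u,z)=t(u+z)t(u-z),\qquad T^-(u,z)=t'(u+z)=t'(u-z),\\
J^\pm(u,v)=\sum_{z\in k^\pm}T^\pm(u,z)\overline{T^\pm(v,z)},\qquad
H^\pm(z,z_1)=\sum_{u\in k}T^\pm(u,z)\overline{T^+(u,z_1)}.
\end{gather*}
Expanding the sums gives
\begin{gather}
\sum_{z,z_1}|H^\pm(z,z_1)|^2=\sum_{u,v}J^\pm(u,v)\overline{J^+(u,v)},\label{eq-HJ}\\
qA^2=\sum_xJ^+(x+y,x-y)\psi(2\xi x),\qquad -qA'=\sum_xJ^-(x+y,x-y)\psi(2\xi x).\label{eq-AJ}
\end{gather}
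The trace function of $\Sym^2\sA$ is $(A^2+A')/2$. At the origin, $A^2+A'=O(\sqrt q)$.

Off the diagonal, $\sE\boxtimes\sE$ descends to the symmetric square of the line, with coordinates $u$ and $w=z^2$. Its trace function there is $T^\pm$, according as $w$ is a square or not. So on a dense open subset of the $(w,z_1)$-plane there is a lisse sheaf $\sH$ of weight $0$ such that
$$
H^\pm(z,z_1)=-\sqrt q\,t_\sH(z^2,z_1)+O(1).
$$
Let $\chi_2$ be the quadratic character.

\begin{lemma}\label{lm-twist}
If $\sH$ and $\sH\otimes\sL_{\chi_2(w)}$ have no common constituent, then $\Sym^2V$ is irreducible.
\end{lemma}

\begin{proof}
Geometrically, $H^\pm(z,z_1)$ is a sum attached to $\Delta_y\Delta_{y_1}\sE$, where $z=y+y_1$ and $z_1=y-y_1$. By Lemma~\ref{lm-trans}, apart from $O(1)$ pairs, it is $q+O(\sqrt q)$ if $z=\pm z_1$ and $O(\sqrt q)$ otherwise. For $z\in k^-$, the first case occurs only at the origin. Thus
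$$
q^{-3}\Bigl(\sum|H^+|^2-\sum|H^-|^2\Bigr)=2+2\Ex\bigl(\chi_2(w)|t_\sH|^2\bigr)+o(1)=2+o(1).
$$
By (\ref{eq-HJ}), (\ref{eq-AJ}) and the Plancherel formula, the left side equals
$$
q^{-2}\sum_{y,\xi}(A^2+A')\bar A^2=2\Ex\bigl(t_{\Sym^2\sA}\,\overline{t_{\sA\otimes\sA}}\bigr)+o(1).
$$
Hence $\dim\Hom_G(V\otimes V,\Sym^2V)=1$.
\end{proof}

\begin{lemma}\label{lm-so}
If $N\geq5$, and either $\nil\neq0$ or $I^w$ is not scalar, then $G^0\neq\SO(V)$.
\end{lemma}

\begin{proof}
Suppose that $G^0=\SO(V)$. Write $\End(V)=\lie s\oplus\lie{so}$, where $\lie s=\Cc\oplus\lie s_0$ is the space of self-adjoint operators. We have
$$
H^+(y+y_1,y-y_1)=\sum_\xi|A(y,\xi)|^2\psi(-2y_1\xi).
$$
So the pullback of $\sH$ under $w=z^2$ has two irreducible constituents, the Fourier transforms in $\xi$ of $\lie s_0$ and $\lie{so}$. We claim that their ranks differ. Then $\sH$ has two constituents of distinct ranks, each irreducible on the double covering. Lemma~\ref{lm-twist} now makes $\Sym^2V$ irreducible, which is false.

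To prove the claim, we compare the terms of~(\ref{eq-rank}) for $\lie s$ and for $\lie{so}$ on the line over $\bar K$; the trivial summand of $\lie s$ contributes nothing. Each wild inertia group lies in a maximal torus by (G2), and the weights of $\lie{so}$ occur among those of $\lie s$. So the terms involving slopes or Swan conductors are at least as large for $\lie s$. For the drops, it is enough to show that
$$
\dim\lie s^I-\dim\lie{so}^I\leq N=\dim\lie s-\dim\lie{so}
$$
for the inertia group $I$ at each finite point, with strict inequality at $0$. Extend $\nil$ to an action of $\SL_2$ commuting with $I^f$. For any representation $X$, the number $\dim X^I$ counts the weights $0$ and $1$ in $X^{I^f}$. The character of $\lie s-\lie{so}$ is $\Tr(g^2)/\mu(g)$, where $\mu$ is the similitude factor, and it involves only even weights. The left side above is therefore the mean of this character over $I^f\times\mathrm{U}(1)$. It is at most $N$, with equality only if every $g^2$ is scalar. The hypothesis excludes this at $0$.
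\end{proof}

\begin{lemma}\label{lm-wigner}
Assume that $N\geq3$ and that $G^0$ is $\SL(V)$ or $\Syp(V)$. Then $G^0=\Syp(V)$ if and only if $\sE$ is $3$-symmetric.
\end{lemma}

\begin{proof}
If $\sE$ is $3$-symmetric, then $\sG(s-x)\simeq\sG^\vee$. So $\hat\sG$ is self-dual up to a twist, and $G^0\neq\SL(V)$.

Suppose that $\sE$ is not $3$-symmetric, and consider the Wigner function
$$
W(y,\xi)=-q^{-1/2}\sum_xt(y+x)\overline{t(y-x)}\psi(\xi x).
$$
No sheaf $\sE(y+x)\otimes\sE^\vee(y-x)$ contains a linear phase, so $W$ is bounded everywhere. On a dense open set it is the trace function of a non-zero lisse sheaf $\mathcal W$ of weight $0$, which is self-dual because $W$ is real. For generic $y$, the sheaf being transformed is lisse at $x=0$. By (F2), $\mathcal W$ is then wild at $\xi=\infty$. Its monodromy group thus contains a non-trivial $p$-element, which is not scalar by self-duality.

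The identities~(\ref{eq-AJ}) hold for $W$, with $J^\pm(y+x,y-x)$ in place of $J^\pm(x+y,x-y)$. The Plancherel formula gives
$$
\sum|W^2+W'|^2=\sum|A^2+A'|^2,\qquad\sum|W|^4=\sum|A|^4.
$$
Since $\Sym^2\sA$ is irreducible, the first identity shows that $\Sym^2\mathcal W$ is irreducible. By Lemma~\ref{lm-sym}, $\Ex|W|^4\leq3+o(1)$. The second identity and~(\ref{eq-u3}) now give $\Ex|t_\sA|^4\leq2+o(1)$, which excludes $\Syp(V)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th-mono}]
By Lemma~\ref{lm-wigner}, and since $\SL_2=\Syp_2$, it is enough to show that $G^0$ is $\SL(V)$ or $\Syp(V)$. We assume, as we may, that $\sE$ has a slope $<2$. Then $\nil\neq0$ or $I^w\neq1$ by Lemma~\ref{lm-line}(2), and so $\Phi\neq0$.

\medskip
\emph{Case 1: $\sV$ has infinite monodromy.} The derived algebra $\lie h$ of the Lie algebra of $L$ is then non-zero. It is semisimple and normalizes $I$, so it commutes with $I$. It acts trivially on $\End_I(\Phi)$ by Lemma~\ref{lm-line}(1), so its image in $\End_I(\Phi)$ is abelian, hence zero. Thus $\lie hV\subset V^I$, and $I$ lies in the group $C$ of Lemma~\ref{lm-group}. This group is reductive, being normal in the centralizer of $\lie h$. If $I^w\neq1$, we choose $\gamma\in I^w$ of order $p$. Otherwise we choose $\gamma$ of order $p$ in the image of a Jacobson--Morozov homomorphism $\SL_2\to C$ attached to $\nil$.

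We apply Lemma~\ref{lm-group}. The algebra $\End(V_2)$ is $L$-stable and commutes with $I$, so it embeds in $\End_I(\Phi)$. Corollary~\ref{cor-factor}, with $E=V^I$, gives $\dim V_2=1$.

Suppose that we are in the exceptional case. The element $\gamma$ has no fixed vector in $V'$, so for either choice of $\gamma$ we have $V'^I\subset\nil V'$. By~(\ref{eq-nil}), $V'^I$ is a sum of linear phases, and therefore $\lie hV$ contains $\sV$. Moreover $\lie m$ embeds in $\End_I(\Phi)$. Indeed, otherwise $\lie mV'\subset V'^I$, and then
$$
\lie mV'=\lie m\lie mV'\subset\lie m\nil V'=\nil\lie mV'=0.
$$
So $\lie m$ is a sum of linear phases, and the same holds for the algebra $\End(M)$ which it generates. This contradicts Corollary~\ref{cor-factor} with $E=\lie hV$.

Thus $\lie g$ is classical. If it is orthogonal, then $N\geq5$, since $\lie g$ is simple and strictly contains $\lie h$. This is excluded by Lemma~\ref{lm-so}.

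\medskip
From now on $\sV$ has finite monodromy, or is zero. Then $\sB_\infty$ is irreducible. Otherwise $\lie{sl}(\sB)_\infty$ would have invariants, and by (F3) the local monodromy of $\sV$ at $0$ would not be semisimple. Also, $\sB$ has semisimple local monodromy at each finite point. Otherwise $\lie{sl}(\sB)$ would have a Jordan block of size $\geq3$ there, and $\sV_\infty$ would not be semisimple by (F2). It follows from (F2) that $\sE_\infty$ is semisimple. Whenever this is so, $\sG_\infty$ and $\Phi$ are semisimple too, and~(\ref{eq-nil}) gives
\begin{equation}\label{eq-ss}
\nil V\subset V^I,\qquad\nil V\simeq\Phi^I.
\end{equation}

\medskip
\emph{Case 2: the slope of $\sB_\infty$ is $\leq2$.} Some twist $\sB'=\sB\otimes\sL_{\psi(bx^2)}$ has slope $\theta<2$. If $\theta\leq1$, we replace $\sE$ by $\sB'$. Then $\nil$ has rank one, by~(\ref{eq-ss}) and Lemma~\ref{lm-line}(1). The isotypic $\lie g$-module $V$ is thus irreducible, and (G4) applies. If $\theta>1$, note that $\sB$ has a finite singularity, by (F2), because $\sE$ has a slope $<2$. So the Fourier transform of $\sB'$ is reducible at $\infty$, and Case~1 applies to $\sB'$.

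\medskip
\emph{Case 3: the slope of $\sB_\infty$ is $>2$, and $\sB$ has a finite singularity.} Now $\sE$ has a slope $\leq1$ and a slope in $(1,2)$, so $\nil\neq0$ and $I^w\neq1$. By~(\ref{eq-ss}), $\nil$ belongs to the reductive algebra $\{X\in\lie g^{I^f}:XV\subset V^{I^f}\}$. Choose $\lie h\simeq\lie{sl}_2$ in this algebra, containing $\nil$. Then $I^f\subset C$, and Lemma~\ref{lm-group} applies. The ideal $\lie g_1$ contains $\nil$, so it is $D$-stable, and $\End(V_2)$ embeds in $\End_I(\Phi)$. As in Case~1, it is enough to prove that $\dim V_2=1$ and to exclude the exceptional case.

If $\rank\sB\geq2$, then $\dim V_2=1$ by Corollary~\ref{cor-factor}. In the exceptional case, $V^{I^w}=\Cc^2\otimes M$. Then $V^I=\nil V$ is a sum of linear phases, which contradicts $\sV\neq0$.

Suppose that $\sB$ has rank one, with slope $m\geq3$. Then $\sE_\infty^{>1}$ has $m-1$ exponents of degree $m/(m-1)$, with distinct leading coefficients. So $\sG_\infty^{<1}=\tau\oplus\tau'$, where $\tau'$ is defined over $\bar k$, and $\tau$ is irreducible with exponents $Q_{ii}=b_iyx^{1/(m-1)}$, $b_i\in\bar k^\times$. Correspondingly $\Phi=\hat\tau\oplus\hat\tau'$. The wild characters of $\hat\tau'$ are defined over $\bar k$. None of those of $\hat\tau$ is, since otherwise $\hat\tau$, and hence $\tau$, would be defined over $\bar k$. Thus $\hat\tau$ has multiplicity one in $\Phi$, and $\dim V_2=1$. In the exceptional case, $V'$ is the wild part of $\Phi$, and it involves only two mutually inverse wild characters. Neither is defined over $\bar k$, so $V'\simeq\hat\tau$ is irreducible under $I^f$. This is impossible, because $\lie m$ commutes with $I^f$ and acts non-trivially on $V'$.

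\medskip
\emph{Case 4: $\sB$ is a phase.} We replace $\sE$ by $\sB=\sL_{\psi(P)}$. The polynomial
$$
P(u+z)+P(u-z)-P(u+z_1)-P(u-z_1)
$$
depends only on $(u,w,z_1)$, and its degree in $u$ is constant for $w\neq z_1^2$. Hence $\sH$ is unramified along $w=0$, and Lemma~\ref{lm-twist} applies. The irreducible sheaf $\hat\sG$ is lisse on $\Aa^1$, so $G$ contains a non-scalar $p$-element. We conclude by Lemma~\ref{lm-sym}.

\medskip
\emph{Case 5: $\sB$ is lisse on $\Aa^1$, of rank $\geq2$ and slope $>2$.} We first show that $\sB$ has rank $2$ and that $\sV$ has rank $1$. By (G3), the projective monodromy group of $\sB$ is connected. Let $\lie a\subset\lie{sl}(\sB)$ be a simple ideal of its Lie algebra. The exponents of $\sB$ are distinct, so by (G2) the tame part $\lie t$ of $\lie a_\infty$ is a Cartan subalgebra. They are also conjugate, so their differences have no linear term. By (F3), the Fourier transform $\hat{\lie a}$ is then lisse on $\Gm$.

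Since $\hat{\lie a}$ has finite monodromy, (G1) shows that it is the direct image of a rank one sheaf under a Kummer covering, of some degree $e$. This rank one sheaf is tame at $0$, because $\lie t\neq0$. It is therefore the product of a Kummer sheaf and a phase, and the $e$ conjugates of this phase are distinct because $\hat{\lie a}$ is irreducible. So $\hat{\lie a}_\infty$ is irreducible. By (F2) and (F3), $\lie a_\infty=\lie t\oplus\lie a_\infty^{>1}$, and the second summand is irreducible.

An element $\sigma$ generating tame inertia has no fixed vector in $\lie t$, by Schur's lemma for $\sB_\infty$. It permutes the root spaces transitively, so its fixed space in $\lie a$ has dimension $\leq1$. As $\sigma$ is inner, $\lie a$ has rank one. The slope $\theta$ of the two conjugate and opposite exponents of $\lie a$ is half an odd integer, so $e=2\theta-2$ is odd. The drop of $\hat{\lie a}$ at $0$ is $1$, and it is at least $e-1$. Hence $e=1$ and $\theta=3/2$. This holds for every simple ideal, so $\sigma$ acts by $-1$ on a Cartan subalgebra of the whole Lie algebra. It also permutes the weights of $\sB$ transitively, so $\rank\sB=2$. Thus $\lie a=\lie{sl}(\sB)$ and $\rank\sV=1$.

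The two exponents of $\sB$ differ in degree $3/2$, so the slope of $\sB$ is an integer $m\geq3$. By~(\ref{eq-N}), $N=4m-8$, and by Lemma~\ref{lm-line}(3), $\dim\Phi=4m-9$. The Fourier transform of $\Delta_y\sB$ is lisse on $\Aa^1$, so $G^0$ is irreducible by (G3).

The representation $\sE_\infty$ is irreducible, of rank $2m-2$ and slope $m/(m-1)$. Each leading coefficient is shared by exactly two of its exponents. The $Q_{ii}$ give a summand $\Phi_1$ of $\Phi$ of dimension $2m-4$ and slope $1/(m-2)$; its wild characters have multiplicity $\leq2$. The remaining summand $\Phi_2$ has dimension $2m-5$. It comes from the $2m-2$ conjugate exponents $Q_{ij}$ with $i\neq j$ and $P_i$, $P_j$ having the same leading coefficient. By (F3), these have degree $3/(2m-2)$. They also contain the monomial $x^{2/(2m-2)}$, so they are distinct. Thus $\Phi_2$ is irreducible, of slope $3/(2m-5)>1/(m-2)$.

If $m=3$, a higher ramification group contains a pseudo-reflection of order $p$, and (G4) applies. Let $m\geq4$, and choose a maximal torus $T$ of $\Gm G^0$ containing $I^w$. The $(2m-4)$-th power of a generator of tame inertia fixes the wild characters of $\Phi_1$ and permutes those of $\Phi_2$ cyclically. Multiply it by an element of the centralizer of $I^w$ so that it normalizes $T$, and let $g$ be the square of the result. Then $g$ permutes cyclically $2m-5$ weights $\mu_j$ of $T$, each of multiplicity one, and it fixes all the other weights of $V$.

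Since $\lie g$ is irreducible, it has a root $\beta=\mu_1-\nu$ with $\nu$ a fixed weight. Choose a complex linear form $\pi$ with $\pi(\mu_1)=1$ and $\pi\circ g=\zeta\pi$, where $\zeta\neq1$. Then $\pi$ vanishes on the fixed weights, and sends the $\mu_j$ to roots of unity of odd order. Such a root of unity is never $-1$, and two of them never differ by $1$. So any expression of $\beta$ as a difference of two weights has the form $\mu_j-\nu'$ with $\nu'$ fixed. Then $\mu_j-\mu_1$ is fixed by $g$, and its average under $g$ is zero, so $j=1$. A root vector for $\beta$ therefore has rank one, and (G4) completes the proof.
\end{proof}

\end{document}
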